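\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{natbib}
\newtheoremstyle{mathfin}{3pt}{3pt}{\itshape}{}{\sc}{.}{.5em}{}
\theoremstyle{mathfin}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\begin{document}
\title[The consistency problem for SVI]{The consistency problem for SVI:
Curved smiles can never last until expiry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that in a continuous arbitrage-free market fifteen or more options
of one maturity cannot be fitted by the SVI formula at all times before expiry,
unless the smile is flat. The proof uses a Dybvig-Ingersoll-Ross theorem in the
strike direction. Examples show that SVI does admit non-trivial dynamics up to a
stopping time, and that continuity is needed.
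\end{abstract}

\maketitle

\section{Introduction}

The five-parameter SVI formula of \citet*{Gat:04} is a market standard for the
implied volatility smile, and it is refitted every day. One would like to know
whether these fits can be the successive states of one arbitrage-free model. For
forward rate curves this is the consistency problem of \citet*{BjoChr:99}, which
\citet*{Fil:99} solved for the Nelson-Siegel family. For SVI the question is
raised in \citet*{EJM:21}, where a negative answer is obtained for the
two-parameter subfamily of symmetric SSVI smiles. That result assumes It\^o
dynamics for the parameters, Novikov's condition and a continuum of strikes; see
also \citet*{MarRaf:21}. To our knowledge the question has remained open for SVI
itself, and even for skewed SSVI. In this note we answer it for all continuous
markets: a smile which is SVI until expiry is flat (Theorem~\ref{svi}). Nothing
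is assumed about the dynamics of the parameters, there is no integrability
condition, and fifteen strikes suffice.

Our starting point is the proof by \citet*{HKT:02} of the theorem of
\citet*{DIR:96} that long rates never fall. Its idea is that the exponential
decay rate of a sequence of positive martingales cannot decrease in time.
\citet*{RogTeh:10} carried this over to implied volatilities of long maturity. We
keep the maturity fixed and let the strike play its role. It follows that the
wings of a smile never steepen, and that in a continuous market straight wings
have constant slopes, whatever the parametrization (Theorem~\ref{wings}). For SVI
we then show that the asymptotes cannot escape to infinity, so that the smile
cannot vanish at expiry.

\section{Option markets}

We fix a maturity $T$ and a probability space $(\Omega,\mathcal F,Q)$ with a
filtration $(\mathcal F_t)_{0\le t\le T}$ satisfying the usual conditions. Here
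$Q$ is a pricing measure and all prices are forward prices. The Black-Scholes
formula for log-price $z$, log-strike $y$ and total variance $w>0$ is
\[
c(z,y,w)=e^z\Phi(d_+)-e^y\Phi(d_-),\qquad
d_\pm=\frac{z-y}{\sqrt w}\pm\frac{\sqrt w}2,
\]
and $c(z,y,0)=(e^z-e^y)^+$. A \emph{market} consists of an underlying $S=e^X$ and
of call prices $C(y)$, where $y$ runs through a finite or countable set
$Y\subset\mathbb R$, with the following properties:
\begin{enumerate}
\item $S$ and the processes $C(y)$ are local martingales.
\item $(S_t-e^y)^+\le C_t(y)<S_t$ for all $t\le T$.
\item $C_T(y)=(S_T-e^y)^+$.
\end{enumerate}
By (2) there is a unique implied total variance $w_t(y)\ge0$ with
$C_t(y)=c(X_t,y,w_t(y))$, and by (3) we have $w_T(y)=0$. The put prices
$P(y)=C(y)-S+e^y$ are non-negative local martingales, too.

The market is called \emph{continuous} if $S$ and all $C(y)$ have continuous
paths. The processes $w(y)$ are then continuous on $[0,T]$. Every market in a
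Brownian filtration is continuous, so the usual local, stochastic, rough and
path-dependent volatility models are included.

\subsection{The drift condition}

Let $X$ be continuous, and let finitely many further continuous semimartingales
be given. Choose a continuous increasing adapted process $A$ with respect to
which all their finite variation parts and covariations are absolutely
continuous. The \emph{drift} of such a process $Z$ is the density of its finite
variation part. Its \emph{volatility} is a vector $\eta_Z$ in a Euclidean space,
chosen so that $d\langle Z,Z'\rangle=\eta_Z\cdot\eta_{Z'}\,dA$. The term ``almost
everywhere'' refers to $dA\,dQ$. We write $v$ for the volatility of $X$, whose
drift is then $-|v|^2/2$. The next lemma is well known, see \citet*{Sch:99} and
\citet*{MarRaf:21}.

\begin{lemma}\label{drift}
Let $w$ be a strictly positive continuous semimartingale with drift $\mu$ and
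volatility $\eta$, and put $k=y-X$. Then $c(X,y,w)$ is a local martingale if and
only if almost everywhere
\begin{equation}\label{D}
\mu+|v|^2+\Big(\frac12+\frac kw\Big)v\cdot\eta
+\Big(\frac{k^2}{4w^2}-\frac1{4w}-\frac1{16}\Big)|\eta|^2=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_w>0$ and
\[
c_{zz}-c_z=2c_w,\qquad c_{zw}=\Big(\frac12+\frac kw\Big)c_w,\qquad
c_{ww}=\Big(\frac{k^2}{2w^2}-\frac1{2w}-\frac18\Big)c_w.
\]
By It\^o's formula the drift of $c(X,y,w)$ is $c_w$ times the left-hand side of
\eqref{D}.
\end{proof}

\subsection{The SVI family}

An \emph{SVI slice} is a function
\[
w(y)=h+ry+b\sqrt{(y-m)^2+\sigma^2},\qquad |r|\le b,\quad\sigma>0.
\]
It is \emph{flat} if $b=0$, in which case we require $h\ge0$. It is \emph{curved}
if $b>0$, in which case we require $w>0$ on $\mathbb R$. The customary parameters
are $a=h+rm$ and $\rho=r/b$. The family is invariant under translations, so it
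does not matter whether log-strike or log-moneyness is used. We do not require
slices to be free of static arbitrage.

For a curved slice we write $x=y-m$ and $R=\sqrt{x^2+\sigma^2}$, so that
$w=a+rx+bR$. We shall use the variable $u>0$ defined by
\begin{equation}\label{u}
x=\frac\sigma2\Big(u-\frac1u\Big),\qquad R=\frac\sigma2\Big(u+\frac1u\Big),
\qquad w=a+\frac\sigma2\Big((b+r)u+\frac{b-r}u\Big).
\end{equation}
A linear combination of $u^{-N},\dots,u^N$ is called a Laurent polynomial of
degree at most $N$. If it has $2N+1$ positive zeros, it vanishes identically. The
Laurent polynomials of degree at most one are the combinations of the linearly
independent functions $1,x,R$.

\begin{lemma}\label{five}
Let $y_1<\dots<y_5$. There is a smooth map, defined on an open subset of
$\mathbb R^5$, which for every curved slice sends $(w(y_1),\dots,w(y_5))$ to
$(h,r,b,m,\sigma)$.
\end{lemma}

\begin{proof}
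A curved slice satisfies
\[
w^2=2r\,wy+(b^2-r^2)y^2+2h\,w-2(hr+b^2m)y+b^2(m^2+\sigma^2)-h^2.
\]
At the points $y_i$ this is a linear system for the five coefficients, and it is
regular. Indeed, a combination of $wy,y^2,w,y,1$ has degree at most $2$, so it
vanishes identically if it vanishes at five points. It is then the trivial
combination, because $w$ is not a rational function of $y$. Hence the
coefficients are rational functions of the $w(y_i)$. They determine
$r,h,b,m,\sigma$ in turn, and smoothly as long as $b^2>0$ and $\sigma^2>0$.
\end{proof}

\section{Straight wings never move}

In this section $Y$ contains the integers. We consider either of the two wings,
and define its \emph{slope} by $\beta_t=\lim_{n\to\infty}w_t(\pm n)/n$ if the
limit exists. When prices are expected payoffs, $\beta_t\le2$ by \citet*{Lee:04}.
The wing is called \emph{straight} if almost surely, for all $t<T$, the slope
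exists and
\begin{equation}\label{straight}
\sup_{s\le t}\,\sup_{n\ge1}|w_s(\pm n)-\beta_sn|<\infty.
\end{equation}

\begin{theorem}\label{wings}
Assume only properties (1) and (2) of a market.
\begin{enumerate}
\item[(a)] If $s\le t<T$ and the slopes $\beta_s,\beta_t$ exist in $[0,2]$ a.s.,
then $\beta_t\le\beta_s$ a.s.
\item[(b)] If the market is continuous and the wing is straight, then $\beta$ is
a.s.\ constant on $[0,T)$.
\end{enumerate}
\end{theorem}

We need three lemmas. The first is Lemma~3.1 of \citet*{HKT:02}.

\begin{lemma}\label{hkt}
Let non-negative random variables $\xi_n$ converge a.s.\ to $\xi$, and let
$\mathcal G$ be a sub-$\sigma$-algebra such that
$\Gamma=\liminf_nE[\xi_n^n|\mathcal G]^{1/n}$ is a.s.\ finite. Then
$\xi\le\Gamma$ a.s.
\end{lemma}

If $M(n)$ are non-negative local martingales, then
$E[M_t(n)|\mathcal F_s]\le M_s(n)$ for $s\le t$. Taking $\xi_n=M_t(n)^{1/n}$ we
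therefore get
\begin{equation}\label{mono}
\lim_{n\to\infty}M_t(n)^{1/n}\le\lim_{n\to\infty}M_s(n)^{1/n}\quad\text{a.s.},
\end{equation}
whenever both limits exist and are finite. The second lemma turns this inequality
into an equality.

\begin{lemma}\label{frozen}
Let $M(n)$, $n\ge n_0$, be strictly positive continuous local martingales on
$[0,T)$, and let $p$ be a continuous adapted process. Suppose that for a constant
$K$
\[
\big|\log M_t(n)+np_t+\tfrac12\log n\big|\le K\qquad(t<T,\ n\ge n_0).
\]
Then $p$ is a.s.\ constant.
\end{lemma}

\begin{proof}
By \eqref{mono} and continuity, $p$ is non-decreasing. Fix $t<T$ and let
$\tau=t\wedge\inf\{s:p_s>p_0\}$. The local martingale
$M_s(n)/M_{s\wedge\tau}(n)$, $s\le t$, is at most
$e^{2K}e^{-n(p_s-p_{s\wedge\tau})}\le e^{2K}$, so it is a martingale. Its terminal
value is $1$ outside the event $B=\{\tau<t\}$. Consequently
\[
Q(B)=E\Big[1_B\frac{M_t(n)}{M_\tau(n)}\Big]
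\le e^{2K}E\big[1_Be^{-n(p_t-p_0)}\big].
\]
On $B$ we have $p_t>p_0$, so the right-hand side tends to zero as $n\to\infty$.
Thus $Q(B)=0$, which means $p_t=p_0$ a.s.
\end{proof}

The third lemma is a standard estimate. Put $\pi(\beta)=(2-\beta)^2/(8\beta)$ and
$\pi(0)=\infty$. This function is strictly decreasing on $[0,2]$ and strictly
increasing on $[2,\infty)$.

\begin{lemma}\label{bs}
If $w_n/n\to\beta\in[0,2]$, then $c(z,n,w_n)^{1/n}\to e^{-\pi(\beta)}$. If
$J\subset(0,2)$ is a compact interval and $L>0$, there are $K$ and $n_0$ such that
\[
\big|\log c(z,n,w)+n\pi(\beta)+\tfrac12\log n\big|\le K
\]
whenever $n\ge n_0$, $\beta\in J$, $|z|\le L$ and $|w-\beta n|\le L$. For
$J\subset(2,\infty)$ the same bound holds with $e^z-c$ in place of $c$.
\end{lemma}

\begin{proof}
Let $\Lambda(d)=\Phi(-d)/\Phi'(d)$, so that $d\Lambda(d)\to1$ as $d\to\infty$. We
have
\[
c=e^z\Phi'(d_+)\big(\Lambda(-d_+)-\Lambda(-d_-)\big),\qquad
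e^z-c=e^z\Phi'(d_+)\big(\Lambda(d_+)+\Lambda(-d_-)\big).
\]
If $\beta\in J$, $|z|\le L$ and $w-\beta n=o(n)$, then uniformly
\[
\frac{d_\pm}{\sqrt n}\to\frac{-2\pm\beta}{2\sqrt\beta},\qquad
\frac{d_+^2}2=\frac{(n-z-w/2)^2}{2w}=n\pi(\beta)+O(1+|w-\beta n|).
\]
So the first bracket for $\beta<2$, and the second for $\beta>2$, is of exact
order $n^{-1/2}$. This proves everything except the first assertion for
$\beta\in\{0,2\}$, which follows because $c$ is increasing in $w$ and bounded by
$e^z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wings}]
For the right wing we use the non-negative local martingales
\[
M(n)=C(n)=c(X,n,w(n)),\qquad \bar M(n)=S-M(n),
\]
and for the left wing
\[
M(n)=e^nP(-n)=S\,c(-X,n,w(-n)),\qquad\bar M(n)=1-M(n).
\]
Under the assumption of (a), Lemma~\ref{bs} gives
$M_t(n)^{1/n}\to e^{-\pi(\beta_t)}$, and likewise at time $s$. So (a) follows
from \eqref{mono}.

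In (b) the slope is continuous and adapted, being a locally uniform limit of the
processes $w(\pm n)/n$. The process
\[
H_t=\sup_{s\le t}\Big(|X_s|+\sup_{n\ge1}|w_s(\pm n)-\beta_sn|\Big)
\]
is finite, adapted, non-decreasing and left-continuous. Take a rational $t_0<T$,
an integer $L$, and a compact interval $J\subset(0,2)\cup(2,\infty)$ with rational
endpoints. Condition on the event $\{\beta_{t_0}\in J,\ H_{t_0}\le L\}$, if it has
positive probability, and consider all processes from time $t_0$ on, stopped at
\[
\tau=\inf\{t\ge t_0:\beta_t\notin J\text{ or }H_t>L\}.
\]
The stopped processes satisfy $\beta\in J$ and $H\le L$. By Lemma~\ref{bs},
Lemma~\ref{frozen} applies with $p=\pi(\beta)$, to $M(n)$ if $J\subset(0,2)$ and
to $\bar M(n)$ otherwise. Hence $\beta$ is constant between $t_0$ and $\tau$.

There are countably many choices of $(t_0,L,J)$. So almost surely $\beta$ is
locally constant on the open set $\{t\in(0,T):\beta_t\notin\{0,2\}\}$. Its range
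is then countable and connected, hence a point.
\end{proof}

\begin{corollary}\label{cor}
If the market is continuous and the supremum in \eqref{straight} is a.s.\ bounded
in $t<T$, then the slope is identically zero.
\end{corollary}

\begin{proof}
The slope is constant, and $w_t(\pm n)\ge\beta_0n-H$ for a finite random variable
$H$. Let $t\uparrow T$ and then $n\to\infty$.
\end{proof}

\section{Curved SVI smiles never last}

\begin{theorem}\label{svi}
Consider a continuous market in which $Y$ has at least fifteen elements. Suppose
that almost surely, for every $t<T$, the implied variances $w_t(y)$, $y\in Y$,
are the values of an SVI slice. Then almost surely all these slices are flat, and
\[
w_t(y)=(w_0-\langle X\rangle_t)^+\qquad(t\le T,\ y\in Y).
\]
If $Y$ is dense in $\mathbb R$, then moreover $\langle X\rangle_T=w_0$.
\end{theorem}

In particular, if the hypothesis holds with dense strikes for every maturity, then
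$\langle X\rangle$ is known at time zero. This is the Black-Scholes model with
time-dependent volatility.

The proof needs an algebraic lemma, which describes the drift condition when the
slopes $b\pm r$ do not move. The vectors $\alpha,\zeta_1,\zeta_2$ in it will be
the volatilities of $h,m,\sigma$.

\begin{lemma}\label{alg}
Let $w$ be a curved slice and $k=x+k_0$ with $k_0\in\mathbb R$. Let
$v,\alpha,\zeta_1,\zeta_2$ be real vectors and $\mu_0,\mu_1,\mu_2$ real numbers.
Suppose that \eqref{D} holds for all $x\in\mathbb R$ with
\begin{equation}\label{etamu}
\eta=\alpha+b\,\frac{\sigma\zeta_2-x\zeta_1}R,\qquad
\mu=\mu_0+\frac{\mu_1x+\mu_2}R+b\,\frac{|\sigma\zeta_1+x\zeta_2|^2}{2R^3}.
\end{equation}
Then $\zeta_1$ and $\zeta_2$ are orthogonal and have a common length $\nu$, and at
least one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha=\zeta_1=\zeta_2=0$.
\item[(ii)] $|r|<b$ and $|\alpha|^2+b^2\nu^2\le32b^2|v|^2$.
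\item[(iii)] $|r|<b$, $a=\sigma\sqrt{b^2-r^2}$, $k_0=-\sigma r/\sqrt{b^2-r^2}$ and
$|\alpha|=b\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{u}, equation \eqref{D} is an identity between rational functions of $u$.
It therefore persists for complex $u$, with the scalar product extended
bilinearly and $|\eta|^2$ read as $\eta\cdot\eta$.

At $u=i$ we have $R=0$ and $x=i\sigma$. Put
$\Theta=(\zeta_1+i\zeta_2)\cdot(\zeta_1+i\zeta_2)$. If $w(i)\ne0$, we multiply
\eqref{D} by $R^3$ and let $u\to i$, which gives $b\sigma^2\Theta/2=0$. If
$w(i)=0$, then $a=r=0$ and $w=bR$. In this case we multiply by $R^4$ and get
$(k_0+i\sigma)^2\sigma^2\Theta/4=0$. So $\Theta=0$ in both cases, which is the
first assertion.

It follows that $|\sigma\zeta_1+x\zeta_2|^2=|\sigma\zeta_2-x\zeta_1|^2=\nu^2R^2$.
Hence $N=R(\mu+|v|^2)$ and
\begin{align*}
F&=R\,v\cdot\eta=(v\cdot\alpha)R+b(\sigma\,v\cdot\zeta_2-x\,v\cdot\zeta_1),\\
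G&=R|\eta|^2=(|\alpha|^2+b^2\nu^2)R
+2b(\sigma\,\alpha\cdot\zeta_2-x\,\alpha\cdot\zeta_1)
\end{align*}
are real Laurent polynomials of degree at most one. Equation \eqref{D} becomes
\begin{equation}\label{poly}
w^2\Big(N+\frac F2-\frac G{16}\Big)+w\Big(kF-\frac G4\Big)+\frac{k^2G}4=0.
\end{equation}
Since $w>0$ for $u>0$, one of the following two cases occurs.

\emph{Case 1: $|a|<\sigma\sqrt{b^2-r^2}$.} Then $|r|<b$ and $w$ has two distinct
non-real zeros, whereas the zeros of $k$ are real. By \eqref{poly}, $G$ vanishes
at both zeros of $w$, so $G=\kappa w$ for a real $\kappa$. Dividing \eqref{poly}
by $w$ we obtain
\begin{equation}\label{poly2}
w\Big(N+\frac F2-\frac G{16}-\frac\kappa4\Big)+k\Big(F+\frac{\kappa k}4\Big)=0.
\end{equation}
For the same reason $F+\kappa k/4=\lambda w$ for a real $\lambda$. Comparing
coefficients of $R$ and $x$ yields
\[
|\alpha|^2+b^2\nu^2=\kappa b,\qquad v\cdot\alpha=\lambda b,\qquad
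\frac\kappa4-b\,v\cdot\zeta_1=\lambda r.
\]
Therefore
\[
\frac\kappa4=v\cdot\Big(b\zeta_1+\frac rb\alpha\Big)
\le|v|(b\nu+|\alpha|)\le|v|\sqrt{2\kappa b}.
\]
This gives $\kappa\le32b|v|^2$, and (ii) holds.

\emph{Case 2: $a\ge\sigma\sqrt{b^2-r^2}$.} Here we use real $u$ of both signs. The
vector
\[
\eta(u)=\alpha+b\,\frac{(1-u^2)\zeta_1+2u\zeta_2}{1+u^2}
\]
is constant if $\nu=0$. If $\nu>0$, it runs through a circle, injectively and with
non-vanishing derivative. We rewrite \eqref{D} as
\begin{equation}\label{square}
\Big|v+\frac{k\eta}{2w}\Big|^2-\frac{|\eta|^2}{4w}
=\frac{|\eta|^2}{16}-\frac{v\cdot\eta}2-\mu .
\end{equation}
The right-hand side is bounded for real $u\ne0$. On the set where $w<0$ both terms
on the left are non-negative, so $|\eta|^2/w$ and $k\eta/w$ are bounded there.

Let $|r|<b$. Then $w$ has zeros $u_1\le u_2<0$ and is negative on
$(-\infty,u_1)\cup(u_2,0)$. Hence $\eta(u_1)=\eta(u_2)=0$. If $\nu=0$, this gives
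(i). If $\nu>0$, it gives $|\alpha|=b\nu$ and $u_1=u_2$, so that
$a=\sigma\sqrt{b^2-r^2}$ and $u_1=-\sqrt{(b-r)/(b+r)}$. At this point $w$ has a
double zero and $\eta$ a simple one, and therefore $k(u_1)=0$. As
$x(u_1)=\sigma r/\sqrt{b^2-r^2}$, we have (iii).

Let $r=b$, so that $w=a+b\sigma u$. If $a>0$, then $\eta(-a/(b\sigma))=0$ as
before. For $u\downarrow0$ we have $w\to a$ and $|k|\to\infty$, so \eqref{square}
forces $\eta(0)=0$ as well. If $a=0$, then $w<0$ for $u<0$, and the bound on
$k\eta/w$ gives $\eta=O(u^2)$ as $u\uparrow0$. Either way $\nu>0$ is impossible
and (i) holds. For $r=-b$ the same argument applies with $1/u$ in place of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{svi}]
Fix $y_1<\dots<y_{15}$ in $Y$, and let $\Delta_t$ be the second divided difference
of $w_t$ at $y_1,y_2,y_3$. This is a continuous process with $\Delta_T=0$. For
$t<T$ it is positive if the slice is curved and zero if it is flat.

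We claim that $\Delta$ vanishes identically. If not, $Q(\Delta_{t_0}>0)>0$ for
some $t_0<T$. After conditioning on this event and shifting time we may assume
$\Delta_0>0$ a.s. Let $\tau\le T$ be the first zero of $\Delta$. Then
\begin{equation}\label{end}
w_\tau(y_1)=\dots=w_\tau(y_{15}).
\end{equation}
The stopping times $\tau_j=\inf\{t:\Delta_t\le\Delta_0/j\}$ are smaller than
$\tau$ and increase to $\tau$. We work on $[0,\tau)$, that is, on each
$[0,\tau_j]$.

\emph{Step 1: extension to all strikes.} On $[0,\tau)$ the $w(y_i)$ are positive,
so they are smooth functions of $X$ and $C(y_i)$. By Lemma~\ref{five} the
parameters $h,r,b,m,\sigma$ are continuous semimartingales. From now on $w_t(y)$
denotes the value of the slice at an arbitrary real $y$. Let
$\alpha,\eta_r,\eta_b,\zeta_1,\zeta_2$ be the volatilities of the parameters and
$\mu_h,\dots,\mu_\sigma$ their drifts. By It\^o's formula $w(y)$ has volatility
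and drift
\begin{align*}
\eta&=\alpha+y\eta_r+R\eta_b+b\,\frac{\sigma\zeta_2-x\zeta_1}R,\\
\mu&=\mu_h+y\mu_r+R\mu_b
+\frac{b(\sigma\mu_\sigma-x\mu_m)+\eta_b\cdot(\sigma\zeta_2-x\zeta_1)}R
+b\,\frac{|\sigma\zeta_1+x\zeta_2|^2}{2R^3}.
\end{align*}
For fixed $(t,\omega)$, the functions $R\eta$ and $R^3\mu$ are Laurent polynomials
in $u$ of degree at most $2$ and $4$. Hence $R^3w^2$ times the left-hand side of
\eqref{D} is a Laurent polynomial of degree at most $7$. By Lemma~\ref{drift} it
has, almost everywhere, fifteen positive zeros, and so it vanishes identically.
Thus almost everywhere \eqref{D} holds for all $y\in\mathbb R$. By
Lemma~\ref{drift} again, $c(X,y,w(y))$ stopped at $\tau_j$ is a local martingale
for every $y$.

\emph{Step 2: the slopes are constant.} The stopped prices of Step~1 with
$y\in\mathbb Z$ satisfy (1) and (2) and are continuous. Both wings are straight,
since
\[
|w(\pm n)-(b\pm r)n|\le|h|+b(|m|+\sigma).
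\]
By Theorem~\ref{wings}, $b$ and $r$ are constant on $[0,\tau)$. So $\eta$ and
$\mu$ have the form \eqref{etamu}, and Lemma~\ref{alg} applies almost everywhere,
with $k_0=m-X$.

On the event $\{|r|=b\}$ only alternative (i) is possible. Then \eqref{D} reads
$\mu=-|v|^2$, so $w_t(y)=w_0(y)-\langle X\rangle_t$ for $t<\tau$. This makes
$\Delta$ constant and contradicts $\Delta_\tau=0$. We may therefore assume
$|r|<b$.

\emph{Step 3: the asymptotes converge.} We claim that almost everywhere
\begin{equation}\label{bound}
|\alpha|^2+b^2\nu^2\le32b^2|v|^2.
\end{equation}
Only alternative (iii) needs an argument. There the continuous semimartingale
\[
Z=m-X+\frac{\sigma r}{\sqrt{b^2-r^2}}
\]
is zero. By the occupation times formula \citep[Chapter~VI]{RevYor:99} we have
$\int1_{\{Z=0\}}\,d\langle Z\rangle=0$. Hence
$v=\zeta_1+r\zeta_2/\sqrt{b^2-r^2}$ almost everywhere on $\{Z=0\}$. In particular
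$\nu\le|v|$, and \eqref{bound} follows from $|\alpha|=b\nu$.

The asymptotes of the slice have intercepts $h_\pm=h\mp bm$. Their volatilities
$\eta_\pm=\alpha\mp b\zeta_1$ and their drifts $\mu_\pm=\mu_h\mp b\mu_m$ are the
limits of $\eta$ and $\mu$ as $y\to\pm\infty$. By \eqref{bound} we have
$|\eta_\pm|\le8b|v|$. Letting $y\to\pm\infty$ in \eqref{D} gives
\[
\mu_\pm=-|v|^2-\Big(\frac12\pm\frac1{b\pm r}\Big)v\cdot\eta_\pm
-\Big(\frac1{4(b\pm r)^2}-\frac1{16}\Big)|\eta_\pm|^2.
\]
So $|\mu_\pm|+|\eta_\pm|^2\le K|v|^2$, where $K$ depends only on $b$ and $r$. Now
$\int_0^\tau|v|^2\,dA=\langle X\rangle_\tau$ is finite. Thus on $[0,\tau)$ the
drift part of $h_\pm$ has finite total variation and its martingale part has
finite quadratic variation. Consequently $h_\pm$ converge a.s.\ as
$t\uparrow\tau$.

It follows that $h$ and $m$ have finite limits $h_*$ and $m_*$. Since $w_t(y_1)$
converges, $\sigma$ has a finite limit $\sigma_*\ge0$, too. Therefore
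\[
w_\tau(y_i)=h_*+ry_i+b\sqrt{(y_i-m_*)^2+\sigma_*^2}\qquad(i=1,\dots,15).
\]
For $|r|<b$ the function on the right takes no value more than twice. This
contradicts \eqref{end}, and so all slices are flat.

\emph{Step 4: flat smiles.} Let $w_t$ be the common value of the $w_t(y)$, and let
$\tau_0\le T$ be its first zero. Before $\tau_0$ the process $w$ is a positive
semimartingale, and the left-hand side of \eqref{D} is a polynomial in $k$ of
degree at most two with fifteen zeros. Hence $\eta=0$ and $\mu=-|v|^2$, that is,
$w=w_0-\langle X\rangle$ up to time $\tau_0$.

At $\tau_0$ the calls with $y\ge X_{\tau_0}$ and the puts with $y\le X_{\tau_0}$
have price zero. Being non-negative local martingales they stay at zero, and so
does $w$. If $Y$ is dense, these zero prices also force $S$ to be constant after
$\tau_0$.
\end{proof}

\section{Comments}

When prices are expected payoffs, part (a) of Theorem~\ref{wings} can also be
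deduced from the moment formula of \citet*{Lee:04}; the substance lies in part
(b). Related restrictions on moving long rates in Brownian models are studied in
\citet*{EFG:97} and \citet*{Kor:18}. Straightness cannot be omitted in (b). In the
Heston model the slopes decrease with time, and $w_t(n)-\beta_tn$ is of order
$\sqrt n$, see \citet*{FGGS:11}.

Corollary~\ref{cor} applies well beyond SVI. In a continuous market it rules out
linear extrapolation of total variance, with non-zero slope, beyond a fixed
strike. It also rules out the smiles $\theta_t\Psi(\varphi_t(y-X_t))$ of the type
considered in \citet*{GJMN:16}, if $\Psi$ stays within a bounded distance of a
line of positive slope on $[0,\infty)$ and $\theta$, $\theta\varphi$ are positive
with bounded paths.

The idea of confronting constant slopes with the terminal condition is due to
\citet*{EJM:21}, who obtain the constancy for symmetric SSVI by direct
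computation. For SVI constant slopes alone give no contradiction, because the
slices $\varepsilon+b(\sqrt{y^2+\sigma^2}-\sigma)$ tend to zero pointwise as
$\varepsilon\downarrow0$ and $\sigma\uparrow\infty$. Step~3 excludes this escape,
without any static no-arbitrage condition away from the quoted strikes. The
exceptional alternative (iii) of Lemma~\ref{alg} is precisely the case in which
the slice is SSVI in the sense of \citet*{GatJac:14}.

The same authors, \citeauthor{EJM:21}, find symmetric SSVI dynamics which are free
of arbitrage for a while, and call them bubbles. Reversing Case~1 of
Lemma~\ref{alg} produces such dynamics outside the SSVI family. So
Theorem~\ref{svi} has no local version.

\begin{example}\label{local}
Fix $b$ and $r$ with $0<b\pm r<2$, and let $W=(W^1,W^2)$ be a planar Brownian
motion in its augmented filtration. For a state $(X,h,m,\sigma)$ with
$|a|<\sigma\sqrt{b^2-r^2}$, where $a=h+rm$, put $k_0=m-X$ and
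\begin{gather*}
q=\frac{r^2+a^2/\sigma^2}{b^2},\qquad\kappa=\frac{2b}{1+\sqrt{1-q}},\qquad
\lambda=-\frac{\kappa^2(r+ak_0/\sigma^2)}{8b^3\sqrt{1-q}},\qquad
\gamma=\frac\kappa8-\lambda,\\
\alpha=\frac\kappa{2b}\Big(-r,\frac a\sigma\Big),\qquad
v=\frac1b\Big(\frac\kappa4-\lambda r,\ \frac{\lambda a-\kappa k_0/4}\sigma\Big).
\end{gather*}
The system
\begin{align*}
dX&=-\tfrac12|v|^2\,dt+v\cdot dW,&
dm&=-\frac{\gamma(1+r/2)}b\,dt+dW^1,\\
dh&=\big(\tfrac12\gamma b-|v|^2\big)\,dt+\alpha\cdot dW,&
d\sigma&=\frac{\gamma(a/2+k_0)+\kappa/4-b/2}{b\sigma}\,dt+dW^2
\end{align*}
has smooth coefficients, hence a local solution. Substitution gives $G=\kappa w$,
$F=\lambda w-\kappa k/4$ and $N=\gamma(w/2+k)+\kappa/4$. So \eqref{poly2} holds,
and the SVI prices of all strikes are local martingales.

By \citet[Lemma~2.2]{GatJac:14}, these prices are convex in the strike if
\[
g=\Big(1-\frac{kw'}{2w}\Big)^2-\frac{(w')^2}4\Big(\frac1w+\frac14\Big)+\frac{w''}2
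\]
is non-negative. As both slopes lie in $(0,2)$, they are then the call prices of a
strictly positive random variable with mean $e^X$. Start at a state for which
$g>0$ on $[-\infty,\infty]$. For instance $b=1/2$, $\sigma=1$ and $r=h=m=X=0$ give
$g\ge1/4-9/64$. By continuity $g>0$ throughout a small closed ball of states. Let
$\tau>0$ be the minimum of $T/2$ and the exit time from this ball. Up to $\tau$
all prices are bounded martingales.

Following \citet*{Bas:83}, let $S_T$ be the quantile of the distribution belonging
to the slice $w_\tau$ at the level $\Phi\big((W^1_T-W^1_{T/2})/\sqrt{T/2}\big)$.
Define $S$ and $C(y)$ as conditional expectations of their payoffs. This is a
continuous market whose smile is a curved and randomly moving SVI slice on
$[0,\tau]$.
\end{example}

Finally, continuity cannot be dropped from Theorem~\ref{svi}. We do not attempt to
classify the discontinuous markets with SVI smiles.

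\begin{example}
Let $\xi$ have the distribution belonging to the slice $w(y)=\frac12\sqrt{y^2+1}$
of Example~\ref{local}, so that $E[\xi]=1$. Let $\tau$ be independent of $\xi$ and
uniform on $(0,T)$. Put $S_t=1$ for $t<\tau$ and $S_t=\xi$ for $t\ge\tau$, and
price calls by conditional expectation in the filtration generated by $S$. The
smile equals the curved slice $w$ before $\tau$ and zero afterwards, so it is SVI
at all times.
\end{example}

\begin{thebibliography}{99}

\bibitem[Bass(1983)]{Bas:83}
R.~F. Bass (1983): Skorokhod imbedding via stochastic integrals.
\emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, 221--224.

\bibitem[Bj\"ork and Christensen(1999)]{BjoChr:99}
T.~Bj\"ork and B.~J. Christensen (1999): Interest rate dynamics and consistent
forward rate curves. \emph{Math. Finance} 9, 323--348.

\bibitem[de Kort(2018)]{Kor:18}
J.~de Kort (2018): A note on the long rate in factor models of the term structure.
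\emph{Math. Finance} 28, 656--667.

\bibitem[Dybvig, Ingersoll and Ross(1996)]{DIR:96}
P.~H. Dybvig, J.~E. Ingersoll and S.~A. Ross (1996): Long forward and zero-coupon
rates can never fall. \emph{J. Business} 69, 1--25.

\bibitem[El Amrani, Jacquier and Martini(2021)]{EJM:21}
M.~El Amrani, A.~Jacquier and C.~Martini (2021): Dynamics of symmetric SSVI smiles
and implied volatility bubbles. \emph{SIAM J. Financial Math.} 12;
arXiv:1909.10272.

\bibitem[El Karoui, Frachot and Geman(1997)]{EFG:97}
N.~El Karoui, A.~Frachot and H.~Geman (1997): On the behavior of long zero coupon
rates in a no arbitrage framework. \emph{Rev. Derivatives Res.} 1, 351--369.

\bibitem[Filipovi\'c(1999)]{Fil:99}
D.~Filipovi\'c (1999): A note on the Nelson-Siegel family. \emph{Math. Finance} 9,
349--359.

\bibitem[Friz, Gerhold, Gulisashvili and Sturm(2011)]{FGGS:11}
P.~Friz, S.~Gerhold, A.~Gulisashvili and S.~Sturm (2011): On refined volatility
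smile expansion in the Heston model. \emph{Quant. Finance} 11, 1151--1164.

\bibitem[Gatheral(2004)]{Gat:04}
J.~Gatheral (2004): A parsimonious arbitrage-free implied volatility
parameterization with application to the valuation of volatility derivatives.
Presentation at Global Derivatives, Madrid.

\bibitem[Gatheral and Jacquier(2014)]{GatJac:14}
J.~Gatheral and A.~Jacquier (2014): Arbitrage-free SVI volatility surfaces.
\emph{Quant. Finance} 14, 59--71.

\bibitem[Guo, Jacquier, Martini and Neufcourt(2016)]{GJMN:16}
G.~Guo, A.~Jacquier, C.~Martini and L.~Neufcourt (2016): Generalized
arbitrage-free SVI volatility surfaces. \emph{SIAM J. Financial Math.} 7,
619--641.

\bibitem[Hubalek, Klein and Teichmann(2002)]{HKT:02}
F.~Hubalek, I.~Klein and J.~Teichmann (2002): A general proof of the
Dybvig-Ingersoll-Ross theorem: long forward rates can never fall.
\emph{Math. Finance} 12, 447--451.

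\bibitem[Lee(2004)]{Lee:04}
R.~W. Lee (2004): The moment formula for implied volatility at extreme strikes.
\emph{Math. Finance} 14, 469--480.

\bibitem[Martini and Raffaelli(2021)]{MarRaf:21}
C.~Martini and I.~Raffaelli (2021): Revisiting the implied remaining variance
framework of Carr and Sun (2014): locally consistent dynamics and sandwiched
martingales. arXiv:2105.06390.

\bibitem[Revuz and Yor(1999)]{RevYor:99}
D.~Revuz and M.~Yor (1999): \emph{Continuous Martingales and Brownian Motion},
3rd ed. Springer.

\bibitem[Rogers and Tehranchi(2010)]{RogTeh:10}
L.~C.~G. Rogers and M.~R. Tehranchi (2010): Can the implied volatility surface
move by parallel shifts? \emph{Finance Stoch.} 14, 235--248.

\bibitem[Sch\"onbucher(1999)]{Sch:99}
P.~J. Sch\"onbucher (1999): A market model for stochastic implied volatility.
\emph{Phil. Trans. R. Soc. Lond. A} 357, 2071--2092.

\end{thebibliography}

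\end{document}
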